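\documentclass[pre,tighten]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Hydrodynamics for inelastic Maxwell mixtures: No entropy restores Onsager's relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of an entropy for the Navier-Stokes equations of a dilute granular binary mixture is analyzed. Onsager's reciprocal relations are known to fail when the thermodynamic forces are those of an equilibrium fluid. Here, every strictly concave entropy that obeys the Gibbs relation is allowed. For a single granular gas whose thermal conductivity at constant pressure is positive, a power-law entropy removes the violation {\em exactly}. For mixtures the problem is solved for inelastic Maxwell models, in any dimension $d\geq 2$ and whenever the transport coefficients exist at all compositions. If at least one species collides inelastically with itself, an entropy with reciprocal fluxes exists only when the two species are mechanically equivalent. The same holds if reciprocity is replaced by the requirement that mass and heat transport produce entropy at a non-negative rate. Outside an explicit exceptional set of parameters, no such entropy exists even on a small open set of states. In contrast, for weak dissipation reciprocity can generically be restored at any {\em one} composition, so that tests at fixed composition cannot reveal the obstruction.
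\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The Chapman-Enskog method applied to the Boltzmann equation for inelastic hard spheres (IHS) leads to Navier-Stokes equations for a granular gas \cite{BDKS98} and for a granular mixture \cite{GD02}. Their transport coefficients are usually estimated from Sonine expansions. For inelastic Maxwell models (IMM), whose collision rate does not depend on the relative velocity, the same coefficients are known exactly \cite{S03,GA05}. Questions about the structure of granular hydrodynamics can therefore be answered for IMM without further approximation.

One such question is whether Onsager's reciprocal relations \cite{GM84} survive dissipation. Garz\'o and Montanero \cite{GM04} reduced these relations for a binary Maxwell mixture to the vanishing of three functions. They plotted the functions at one composition and three mass ratios, and found them to be nonzero for inelastic collisions. The test has since been carried out for IHS \cite{GMD06} and for confined mixtures at low \cite{GBS21} and moderate \cite{GG26} density. For one species the violation takes the form of a density-gradient term in the heat flux \cite{D07}. An entropy balance for a single granular fluid has been discussed by Kremer \cite{K10}.

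These tests use the thermodynamic forces of an equilibrium fluid. However, reciprocity depends on the choice of forces \cite{CT60}, and a granular mixture has no equilibrium state to single out one choice. The Euler equations of a gas admit a whole family of entropies \cite{H83}. For ordinary fluids it is the dissipative fluxes that select the physical one, both for one species \cite{HFM86} and for mixtures \cite{GiM13}. The granular fluxes are different and might select another member of the family. Indeed, Boghosian \cite{B99} found that Tsallis statistics adds a non-Fourier term to the heat flux of a gas. The reported violations could thus be due to the use of the wrong entropy. To our knowledge this possibility has not been examined. (Nonexistence of entropies has recently been studied for general cross-diffusion systems \cite{CJZ26}.)

In this paper we show that the answer depends on the number of species. For a single gas the violation can be removed by a power-law entropy. For a mixture it cannot be removed by any entropy, unless the mass and heat fluxes decouple completely (Theorem 1). Apart from exceptional parameters, the obstruction is already present on every open set of states (Theorem 2). Neither result uses the details of the collision model. For IMM we then prove that decoupling occurs only for mechanically equivalent particles (Theorem 3). Finally, we show that for weak dissipation the three conditions of Ref.\ \cite{GM04} can generically be met at any prescribed composition by changing the entropy (Theorem 4).

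The paper is organized as follows. Section \ref{sec2} defines the model and Sec.\ \ref{sec3} gives its Navier-Stokes fluxes. The two general theorems are proved in Sec.\ \ref{sec4} and those for IMM in Sec.\ \ref{sec5}. Section \ref{sec6} discusses the scope of the results. The calculations concerning the heat flux are given in two Appendixes.

\section{Inelastic Maxwell models for a granular mixture}
\label{sec2}

Consider two species in $d\geq2$ dimensions, with masses $m_r$, diameters $\sigma_r$, and coefficients of restitution $0<\alpha_{rs}=\alpha_{sr}\leq1$. The species are {\em mechanically equivalent} if $m_1=m_2$, $\sigma_1=\sigma_2$, and $\alpha_{11}=\alpha_{22}=\alpha_{12}$. The distribution functions obey $(\partial_t+{\bf v}\cdot\nabla)f_r=\sum_sJ_{rs}$, where for any test function $\phi$
\begin{equation}
\label{2.1}
\int d{\bf v}\,\phi\, J_{rs}=n_r\omega_{rs}\Delta_{rs}[\phi],\quad
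\Delta_{rs}[\phi]=\left\langle\phi\big({\bf v}-\beta_{rs}(\widehat{\boldsymbol\sigma}\cdot{\bf g})\widehat{\boldsymbol\sigma}\big)-\phi({\bf v})\right\rangle,\quad
\beta_{rs}=\frac{m_s(1+\alpha_{rs})}{m_r+m_s}.
\end{equation}
In the average, ${\bf v}$ and ${\bf v}-{\bf g}$ are independent with distributions $f_r/n_r$ and $f_s/n_s$, and $\widehat{\boldsymbol\sigma}$ is uniform on the unit sphere.

We write $\rho_r=m_rn_r$, $\rho=\rho_1+\rho_2$, and $Y=\rho_1/\rho$. The peculiar velocity relative to the barycentric velocity ${\bf u}$ is ${\bf V}={\bf v}-{\bf u}$. The velocity variances are $\theta_r=\langle V^2\rangle_r/d$ and $\theta=Y\theta_1+(1-Y)\theta_2$, so that the pressure is $p=\rho\theta$. The collision frequencies are those of Refs.\ \cite{GA05,GM04}:
\begin{equation}
\label{2.2}
\omega_{rs}=\sqrt{2/\pi}\,\Omega_d\,n_s\sigma_{rs}^{d-1}(\theta_r+\theta_s)^{1/2},\quad \sigma_{rs}=\tfrac12(\sigma_r+\sigma_s),
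\end{equation}
where $\Omega_d$ is the total solid angle.

Let ${\bf U}_r=\langle{\bf V}\rangle_r$ and ${\bf Q}_r=\langle V^2{\bf V}\rangle_r$. To first order in the deviation from isotropy, and with $\beta=\beta_{rs}$, the collisional moments are \cite{GA05}
\begin{align}
\Delta_{rs}[{\bf V}]&=-\frac{\beta}{d}({\bf U}_r-{\bf U}_s),\qquad
\Delta_{rs}[V^2]=-2\beta\theta_r+\beta^2(\theta_r+\theta_s),\label{2.3}\\
\Delta_{rs}[V^2{\bf V}]&=-\Gamma_3{\bf Q}_r+\bar\Gamma_3{\bf Q}_s+\frac{\beta^2}{d}(d+2-3\beta)\theta_s{\bf U}_r+\frac{\beta}{d}(d+2-6\beta+3\beta^2)\theta_r{\bf U}_s,\label{2.4}\\
\Delta_{rs}[V^4]&=-\Gamma_4\langle V^4\rangle_r+\bar\Gamma_4\langle V^4\rangle_s+2\beta^2(d+2-6\beta+3\beta^2)\theta_r\theta_s,\label{2.5}
\end{align}
where
\begin{equation}
\label{2.6}
\Gamma_3=\frac{\beta[3(d+2)-(d+8)\beta+3\beta^2]}{d(d+2)},\quad
\Gamma_4=\frac{\beta(2-\beta)[2(d+2)-3\beta(2-\beta)]}{d(d+2)},\quad
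\bar\Gamma_i=\frac{3\beta^i}{d(d+2)}.
\end{equation}

In the homogeneous cooling state (HCS) both variances decay at the same rate $\zeta$. Put $\xi=\theta_1/(\theta_1+\theta_2)$ and $\epsilon_{rs}=1-\beta_{rs}$. By Eq.\ (\ref{2.3}), the equality of the two rates reads
\begin{align}
&n_1\left\{\sigma_1^{d-1}\beta_{11}\epsilon_{11}\sqrt{2\xi}-\sigma_{12}^{d-1}\beta_{21}\left[1-\frac{\beta_{21}}{2(1-\xi)}\right]\right\}\nonumber\\
&\quad+n_2\left\{\sigma_{12}^{d-1}\beta_{12}\left[1-\frac{\beta_{12}}{2\xi}\right]-\sigma_2^{d-1}\beta_{22}\epsilon_{22}\sqrt{2(1-\xi)}\right\}=0.
\label{2.7}
\end{align}
Each brace has a positive derivative in $\xi$. Since $0<\beta_{rs}<2$, each goes from negative to positive values on $0<\xi<1$. Hence Eq.\ (\ref{2.7}) has a unique simple root, which is an analytic function of $Y$ on the closed interval $[0,1]$.

The Navier-Stokes coefficients of IMM can diverge at strong dissipation \cite{S03,BGM10}, so we need a condition for their existence. Define the friction frequency and two $2\times2$ relaxation matrices by
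\begin{equation}
\label{2.8}
\nu=\frac{\omega_{12}\beta_{12}+\omega_{21}\beta_{21}}{d},\qquad
(\Lambda_i x)_r=\sum_s\omega_{rs}\left[\Gamma_i(\beta_{rs})x_r-\bar\Gamma_i(\beta_{rs})x_s\right],\quad i=3,4.
\end{equation}
We call the mixture {\em regular at} $Y$ if $\nu>\zeta$ and the eigenvalues of $\Lambda_3$ and $\Lambda_4$ exceed $2\zeta$. We call it {\em regular} if this holds on all of $[0,1]$. An elastic mixture is regular, because $\zeta=0$ and collisions damp all moments of degrees three and four. By continuity, so is every sufficiently weakly inelastic mixture with the same masses and sizes.

\section{Navier-Stokes hydrodynamic equations}
\label{sec3}

It is convenient to introduce the adiabatic invariant $z=\ln(\theta^{d/2}/\rho)$. The balance equations for composition and energy are then
\begin{equation}
\label{3.1}
\rho D_tY=-\nabla\cdot{\bf j},\qquad
\rho\theta D_tz=-\nabla\cdot{\bf q}-{\sf \Pi}:\nabla{\bf u}-\frac d2p\zeta .
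\end{equation}
Here $D_t$ is the material derivative, ${\bf j}=\rho_1{\bf U}_1$ is the mass flux, ${\bf q}=\frac12\sum_r\rho_r{\bf Q}_r$ is the heat flux, and ${\sf \Pi}$ is the viscous stress. For any dilute mixture whose collision frequencies scale as $\rho\theta^{1/2}$, dimensional analysis gives
\begin{align}
{\bf j}&=-\theta^{1/2}\left(D_1\nabla Y+D_2\nabla\ln\rho+D_3\nabla\ln\theta\right),\label{3.2}\\
{\bf q}&=-\theta^{3/2}\left(K_1\nabla Y+K_2\nabla\ln\rho+K_3\nabla\ln\theta\right),\label{3.3}
\end{align}
where the six coefficients depend only on $Y$. The general results of Sec.\ \ref{sec4} use two properties:
\begin{itemize}
\item[(H1)] The coefficients are real analytic on $[0,1]$.
\item[(H2)] At $Y=0$ and $Y=1$ one has $D_2=D_3=0$, $D_1>0$, $K_3>0$, and $K_2\geq0$.
\end{itemize}
We denote by $b_0$ and $b_1$ the values of $K_2/K_3$ at $Y=0$ and $Y=1$. They are properties of the two pure gases, in which ${\bf q}\propto\nabla\ln(\theta\rho^{b})$.

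Let us check (H1) and (H2) for IMM. In the Chapman-Enskog method, $\partial_t^{(0)}\ln\theta=-\zeta$ while $\partial_t^{(0)}\rho=\partial_t^{(0)}Y=0$. With $w(Y)=Y\theta_1/\theta$, the mass flux obeys $(\partial_t^{(0)}+\nu){\bf j}=-\nabla(wp)+Y\nabla p$. Using $\partial_t^{(0)}\nabla\ln p=-\nabla\zeta$ and $\partial_t^{(0)}\nabla\zeta=-\zeta\nabla\zeta$, one finds
\begin{equation}
\label{3.4}
{\bf j}=-\frac{p}{\nu-\frac12\zeta}\left\{w'\nabla Y+(w-Y)\left[\nabla\ln p+\frac{\nabla\zeta}{\nu-\zeta}\right]\right\},
\end{equation}
which is the result of Ref.\ \cite{GA05} in our variables. Primes denote derivatives with respect to $Y$.

The fourth moments of the HCS follow by inverting $\Lambda_4-2\zeta$, and the heat flux by inverting $\Lambda_3-\frac32\zeta$ and $\Lambda_3-2\zeta$ \cite{GA05}. All the entries of these linear systems are analytic in $Y$. Therefore, if the mixture is regular at one composition, the coefficients are meromorphic on $[0,1]$. They are analytic wherever the mixture is regular.

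For a pure gas with coefficient of restitution $\alpha$, put $\epsilon=(1-\alpha)/2$, $\beta=1-\epsilon$, and $\bar d=d-1$. Appendix \ref{appA} gives $K_3>0$ and
\begin{equation}
\label{3.5}
b(\alpha)=t+\left(1-\frac t2\right)\frac{\kappa}{1+2\kappa},\qquad
t=\frac{(d+2)\epsilon}{\bar d\beta},\qquad
\kappa=\frac{6\epsilon^2}{\bar d-3\epsilon^2}.
\end{equation}
Regularity implies $t<2$ and $\bar d>3\epsilon^2$. In this range $b$ increases with both $t$ and $\kappa$, so it is a strictly increasing function of $\epsilon$ that vanishes at $\alpha=1$. Thus a regular Maxwell mixture satisfies (H1) and (H2), with $b_0=b(\alpha_{22})$ and $b_1=b(\alpha_{11})$.

There are three gradients in Eqs.\ (\ref{3.2}) and (\ref{3.3}) but only two fluxes. By (H2) the coefficient matrix has rank two at the end points, and hence at all but finitely many $Y$. There is then a unique direction of the gradients along which both fluxes vanish. We write this {\em zero-flux direction} as
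\begin{equation}
\label{3.6}
(\delta Y,\delta z,\delta\ln\theta)\propto\big(A(Y),1,B(Y)\big).
\end{equation}
The functions $A$ and $B$ are meromorphic on $[0,1]$ and analytic at the end points. There $\delta Y=0$ and $\delta\ln\theta=-b\,\delta\ln\rho$, so that
\begin{equation}
\label{3.7}
A(0)=A(1)=0,\qquad B(0)=\frac{2b_0}{2+db_0},\qquad B(1)=\frac{2b_1}{2+db_1}.
\end{equation}
We also need the limit $v$ of $\delta\ln Y/\delta\ln\rho$ along this direction as $Y\to0$. It satisfies $A'(0)=-2v/(2+db_0)$. For IMM, Eq.\ (\ref{3.4}) gives
\begin{equation}
\label{3.8}
v=\left(\frac{\theta_2}{\theta_1}-1\right)\left[1-b_0+\left(1-\frac{b_0}{2}\right)\frac{\zeta}{\nu-\zeta}\right],
\end{equation}
with all quantities evaluated at $Y=0$.

\section{Entropy and Onsager's reciprocal relations}
\label{sec4}

By an {\em entropy} we mean a $C^3$ function $S$ of the specific energy $e=d\theta/2$, the specific volume $1/\rho$, and $Y$, which has a negative definite Hessian and obeys the Gibbs relation
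\begin{equation}
\label{4.1}
\Theta\,dS=de+p\,d(1/\rho)-\mu\,dY .
\end{equation}
The temperature $\Theta>0$ and the chemical potential $\mu$ are arbitrary functions of the state. Since $de+p\,d(1/\rho)=\theta\,dz$, Eq.\ (\ref{4.1}) says that $S=S(Y,z)$ with $\varphi\equiv S_z=\theta/\Theta>0$. The Hessian is
\begin{equation}
\label{4.2}
S_{YY}\,\delta Y^2+2S_{Yz}\,\delta Y\delta z+S_{zz}\,\delta z^2-\varphi\left[\frac d2(\delta\ln\theta)^2+(\delta\ln\rho)^2\right],
\end{equation}
and in particular $S_{YY}<0$.

We call the entropy {\em global} if it is defined for all $0<Y<1$ and all $z$, and $\varphi$ has finite positive limits as $Y\to0$ and $Y\to1$. The last requirement says that the temperature remains meaningful in the pure gases. The equilibrium entropy is global, with $\Theta=T\equiv p/(n_1+n_2)$.

From Eq.\ (\ref{3.1}),
\begin{equation}
\label{4.3}
\rho D_tS+\nabla\cdot\left(S_Y{\bf j}+\frac{\bf q}{\Theta}\right)=\Sigma-\frac{{\sf \Pi}:\nabla{\bf u}}{\Theta}-\frac d2\rho\varphi\zeta,
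\end{equation}
where
\begin{equation}
\label{4.4}
\Sigma={\bf j}\cdot{\bf X}_1+{\bf q}\cdot{\bf X}_2,\qquad {\bf X}_1=\nabla S_Y,\qquad {\bf X}_2=\nabla\Theta^{-1}.
\end{equation}
The last term in Eq.\ (\ref{4.3}) contains the whole effect of cooling, including any gradient correction to $\zeta$. The quantity $\Sigma$ is the production due to mass and heat transport. We consider two requirements, each imposed for all values of the gradients:
\begin{itemize}
\item[(O)] $({\bf j},{\bf q})={\sf L}({\bf X}_1,{\bf X}_2)$ with a symmetric $2\times2$ matrix ${\sf L}$ depending on the state.
\item[(P)] $\Sigma\geq0$.
\end{itemize}
For the equilibrium entropy, (O) is the set of three conditions tested in Ref.\ \cite{GM04}.

At a point of rank two, either requirement forces ${\bf X}_1$ and ${\bf X}_2$ to vanish along the zero-flux direction. Null-space conditions of this type are standard for hyperbolic-parabolic systems \cite{KS88}. Under (O) the claim follows because ${\sf L}$ must be invertible. Under (P), add to an arbitrary gradient a multiple of the zero-flux direction. The fluxes do not change and $\Sigma$ is an affine function of the multiple, so its slope must vanish. Since the fluxes can take arbitrary values, the claim follows. In view of Eq.\ (\ref{3.6}) it reads
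\begin{equation}
\label{4.5}
A\,S_{YY}+\varphi_Y=0,\qquad A\varphi_Y+\varphi_z=B\varphi .
\end{equation}
Differentiating the first equation in $z$ and the second in $Y$, and subtracting, we obtain
\begin{equation}
\label{4.6}
A\varphi_{YY}+\varphi_{Yz}=0,\qquad (A'-B)\varphi_Y=B'\varphi .
\end{equation}

\medskip
\noindent{\bf Theorem 1.} {\em Assume (H1), (H2), and $b_0+b_1>0$. If a global entropy satisfies (O), or satisfies (P), then the fluxes decouple:}
\begin{equation}
\label{4.7}
{\bf j}=-\theta^{1/2}D_1\nabla Y,\qquad {\bf q}=-\theta^{3/2}K_3\nabla\ln(\theta\rho^b),
\end{equation}
{\em with a constant $b\in(0,1)$. Moreover,}
\begin{equation}
\label{4.8}
S=S_0(Y)+C\left(\frac{\theta^{d/2}}{\rho}\right)^a,\qquad a=\frac{2b}{2+db},
\end{equation}
{\em with $C>0$ and $S_0''<0$. Conversely, if Eq.\ (\ref{4.7}) holds with $0<b<1$ and $D_1,K_3>0$, every such $S$ is a global entropy satisfying both (O) and (P).}
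\medskip

{\em Proof.} Equations (\ref{4.5}) hold for all but finitely many $Y$. Since $S_{YY}<0$ and $\varphi>0$, they show that $A$ and $B$ have no poles. Thus $A$ and $B$ are analytic on $[0,1]$, and Eqs.\ (\ref{4.5}) and (\ref{4.6}) hold everywhere.

Suppose that $A'\equiv B$. Then $B'\equiv0$ by Eq.\ (\ref{4.6}), so $A$ is linear. Equation (\ref{3.7}) gives $A\equiv0$ and $B\equiv0$, contrary to $b_0+b_1>0$. Therefore
\begin{equation}
\label{4.9}
\frac{\varphi_Y}{\varphi}=G(Y)\equiv\frac{B'}{A'-B}
\end{equation}
is a meromorphic function of $Y$ alone, and $\varphi$ is a product of a function of $Y$ and a function of $z$. In the second of Eqs.\ (\ref{4.5}), $\varphi_z/\varphi=B-AG$, the left side depends only on $z$ and the right side only on $Y$. Both equal a constant $a$, so that $\varphi=g(Y)e^{az}$.

The function $G=g'/g$ has no pole in $(0,1)$. It has none at the end points either, because $\ln g$ has finite limits there. Hence $g$ is analytic and positive on $[0,1]$, and $a=B(0)=B(1)>0$. The first equations of (\ref{4.5}) and (\ref{4.6}) become
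\begin{equation}
\label{4.10}
A\,S_{YY}=-g'e^{az},\qquad Ag''+ag'=0 .
\end{equation}
Since $A$ vanishes at both end points, $g'(0)=g'(1)=0$. If $A\not\equiv0$, Eqs.\ (\ref{4.10}) also give $g''=ae^{-az}S_{YY}<0$ throughout $(0,1)$, which is incompatible with $g'(0)=g'(1)$. Thus $A\equiv0$, $g$ is constant, $B\equiv a$, and $S=S_0(Y)+Ce^{az}$ with $C=g/a$.

Now $\Theta\propto\theta^{1-ad/2}\rho^a$ does not depend on $Y$. Both fluxes vanish when $\nabla Y=\nabla\Theta=0$, so they can be written as
\[
{\bf j}=-\theta^{1/2}(D_1\nabla Y+\tilde D\,\nabla\ln\Theta),\qquad
{\bf q}=-\theta^{3/2}(K_1\nabla Y+\tilde K\,\nabla\ln\Theta),
\]
where $\tilde D$ and $\tilde K$ depend only on $Y$. Consequently,
\begin{equation}
\label{4.11}
\frac{\Sigma}{\theta^{1/2}}=|S_0''|\,(D_1\nabla Y+\tilde D\,\nabla\ln\Theta)\cdot\nabla Y+ge^{az}(K_1\nabla Y+\tilde K\,\nabla\ln\Theta)\cdot\nabla\ln\Theta .
\end{equation}
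Under (O) we need $|S_0''|\tilde D=ge^{az}K_1$ for every $z$, so $\tilde D=K_1=0$. Under (P), the limits $z\to\mp\infty$ show that each of the two quadratic forms in Eq.\ (\ref{4.11}) is non-negative. The first has no term in $(\nabla\ln\Theta)^2$ and the second has none in $(\nabla Y)^2$, so again $\tilde D=K_1=0$. This is Eq.\ (\ref{4.7}), with $b=b_0=b_1$.

Finally, $\delta z=\frac d2\delta\ln\theta-\delta\ln\rho$. By the Cauchy-Schwarz inequality, the Hessian (\ref{4.2}) of the function (\ref{4.8}) is negative definite exactly when $a(1+d/2)<1$, that is, when $b<1$. The converse follows from this and from Eq.\ (\ref{4.11}), since ${\sf L}$ is then diagonal and positive. $\square$

\medskip
The last part of the proof applies to a single gas. The second term of Eq.\ (\ref{4.8}) is a member of Harten's family \cite{H83}, and with it the granular heat flux obeys Fourier's law, ${\bf q}\propto-\nabla\Theta$. The condition $b<1$ says that the thermal conductivity at constant pressure is positive. Thus the density-gradient term in the heat flux is not by itself an obstruction to an Onsager description.

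Theorem 1 uses the whole range of compositions. Because the coefficients are analytic, one tracer limit also controls entropies defined only near a given state.

\medskip
\noindent{\bf Theorem 2.} {\em Let the coefficients be meromorphic on $[0,1]$ and analytic at $Y=0$. Assume that (H2) holds at $Y=0$, that $b_0>0$, and that $A\not\equiv0$. If an entropy satisfies (O) or (P) on some nonempty open set of states, then}
\begin{equation}
\label{4.12}
\frac{v}{b_0}\in\left\{-1,\;1,\;\tfrac12,\;\tfrac13,\;\ldots\right\}.
\end{equation}
{\em In particular, no such entropy exists if $|v|>b_0$. The same statement holds with the species exchanged.}
\medskip

{\em Proof.} We have $A'(0)/B(0)=-v/b_0$. Suppose that $v\neq-b_0$. Then $A'(0)\neq B(0)$, so the function $G$ in Eq.\ (\ref{4.9}) is meromorphic on $[0,1]$ and analytic at $Y=0$. Take a small rectangle in the $(Y,z)$ plane on which the entropy is defined, the rank is two, and $A$, $B$, $G$ are analytic with $A\neq0$ and $A'\neq B$. On it, Eqs.\ (\ref{4.5}) and (\ref{4.6}) give as before
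\begin{equation}
\label{4.13}
B-AG=a,\qquad A(G'+G^2)+aG=0,
\end{equation}
with $a$ constant. Also $G\not\equiv0$, since otherwise $AS_{YY}=0$.

Equations (\ref{4.13}) are identities between meromorphic functions, so they extend to $[0,1]$. The first gives $a=B(0)>0$. Let $l\geq0$ be the order of the zero of $G$ at $Y=0$. The coefficient of $Y^l$ in the second gives $lA'(0)+B(0)=0$. Hence $l\geq1$ and $v/b_0=1/l$. $\square$

\section{Application to inelastic Maxwell mixtures}
\label{sec5}

Theorem 1 reduces the global problem to finding the mixtures that obey Eq.\ (\ref{4.7}). For IMM this can be done without any assumption of weak dissipation.

\medskip
\noindent{\bf Theorem 3.} {\em Consider a regular Maxwell mixture with $\alpha_{11}<1$ or $\alpha_{22}<1$. The following statements are equivalent:
\begin{itemize}
\item[(i)] some global entropy satisfies Onsager's relations (O);
\item[(ii)] some global entropy has non-negative production (P);
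\item[(iii)] the species are mechanically equivalent and $b(\alpha)<1$.
\end{itemize}}

{\em Proof.} For equivalent species, $w=Y$ in Eq.\ (\ref{3.4}) and ${\bf q}$ is the heat flux of the pure gas. Hence (iii) implies (i) and (ii) by the converse part of Theorem 1.

Assume now (i) or (ii), so that Eq.\ (\ref{4.7}) holds. From $b_0=b_1$ and the monotonicity of $b$ we get $\alpha_{11}=\alpha_{22}\equiv\alpha<1$. As before, let $\epsilon=(1-\alpha)/2$.

According to Eq.\ (\ref{3.4}), $D_3$ is a positive multiple of $w-Y$. Since $D_3\equiv0$, we have $\theta_1=\theta_2$ at every composition. Both braces in Eq.\ (\ref{2.7}) then vanish at $\xi=\frac12$. With $c(x)=x(1-x)$, this means
\begin{equation}
\label{5.1}
\sigma_1^{d-1}c(\epsilon)=\sigma_{12}^{d-1}c(\epsilon_{21}),\qquad
\sigma_2^{d-1}c(\epsilon)=\sigma_{12}^{d-1}c(\epsilon_{12}).
\end{equation}
In particular $0<\epsilon_{12},\epsilon_{21}<1$. The relation $\sigma_1+\sigma_2=2\sigma_{12}$ gives
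\begin{equation}
\label{5.2}
c(\epsilon_{12})^{1/\bar d}+c(\epsilon_{21})^{1/\bar d}=2c(\epsilon)^{1/\bar d}.
\end{equation}
The mean $\bar\epsilon=(\epsilon_{12}+\epsilon_{21})/2=(1-\alpha_{12})/2$ is less than $\frac12$. The function $c^{1/\bar d}$ is strictly concave on $(0,1)$ and increasing on $(0,\frac12)$. Therefore $\bar\epsilon\geq\epsilon$, with equality if and only if $\epsilon_{12}=\epsilon_{21}$. In the case of equality we have $m_1=m_2$, $\alpha_{12}=\alpha$, and, by Eq.\ (\ref{5.1}), $\sigma_1=\sigma_2$. This is (iii).

It remains to exclude $\epsilon_{12}\neq\epsilon_{21}$, which can occur only if $\alpha_{12}<\alpha$. Label the species so that $\epsilon_-\equiv\epsilon_{12}$ is less than $\epsilon_+\equiv\epsilon_{21}$, and put $\delta=\epsilon_+-\epsilon_-$. Then $c(\epsilon_+)-c(\epsilon_-)=\delta(1-2\bar\epsilon)>0$, so Eq.\ (\ref{5.2}) gives $c(\epsilon_-)<c(\epsilon)$. Since $\epsilon_-<\frac12$ and $\bar\epsilon\geq\epsilon$, it follows that
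\begin{equation}
\label{5.3}
0<\epsilon_-\leq\epsilon<\epsilon_+<1,\qquad \epsilon-\epsilon_-\leq\frac\delta2 .
\end{equation}
Moreover, $t\leq b<1$ by Eq.\ (\ref{3.5}). Appendix \ref{appB} shows that under these conditions the Dufour coefficient satisfies $K_1(0)>0$. This contradicts Eq.\ (\ref{4.7}). $\square$

\medskip
For $d=3$ the condition $b(\alpha)<1$ reads $18\epsilon^3-3\epsilon^2+7\epsilon-2<0$, or $\alpha\gtrsim0.47$.

Let us turn to local entropies. If the mixture is regular at $Y=0$ and $0<b_0<1$, Eq.\ (\ref{3.8}) and Theorem 2 rule out (O) and (P) on every open set of states whenever
\begin{equation}
\label{5.4}
\left|\frac{\theta_2}{\theta_1}-1\right|_{Y=0}>\frac{b_0}{1-b_0}.
\end{equation}
In the elastic limit the left side tends to $|m_1/m_2-1|$ and the right side to zero. Thus Eq.\ (\ref{5.4}) holds for every sufficiently weakly inelastic mixture with $m_1\neq m_2$ and $\alpha_{22}<1$.

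It also holds for the example $d=3$, $\alpha_{rs}=0.9$, $\sigma_1=\sigma_2$, $m_1/m_2=4$ of Ref.\ \cite{GM04}. There $b_0\simeq0.14$ and $\beta_{12}=0.38$. At $Y=0$, Eq.\ (\ref{2.7}) gives $\theta_2/\theta_1>3.3$ and $\zeta<0.36\nu$. The tracer entries of the triangular matrices $\Lambda_3$ and $\Lambda_4$ exceed $2\nu$, and the host has $t<2$ and $\bar d>3\epsilon^2$. Hence the mixture is regular at $Y=0$.

For the equilibrium entropy no restriction on the $\alpha_{rr}$ is needed: {\em in a regular mixture with some $\alpha_{rs}<1$, the conditions of Ref.\ \cite{GM04} hold at no more than finitely many compositions.} Indeed, they require both fluxes to vanish when $\nabla T=0$ and $\nabla\ln n_r\propto m_r$. If this is true at infinitely many compositions, it is true at all of them by analyticity. Then $b_0=b_1=0$, so that $\alpha_{11}=\alpha_{22}=1$, and $v=m_1/m_2-1$. But Eqs.\ (\ref{2.7}) and (\ref{3.8}) now give $v=2/\beta_{12}-2$, whence $\alpha_{12}=1$.

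Our last result shows that the open set in Theorem 2 cannot be replaced by a single composition. For an elastic Maxwell mixture, put $\bar m=\rho/(n_1+n_2)$, $\chi=\bar m(m_1^{-1}-m_2^{-1})$, and $c_p=(d+2)/2$. There is no thermal diffusion, and the fluxes are
\begin{equation}
\label{5.5}
{\bf j}=-\rho{\cal D}(\nabla Y+k_p\nabla\ln p),\qquad
\frac{\bf q}{\theta}=c_p\chi\,{\bf j}-c_p\rho{\cal D}_T\nabla\ln T,\qquad
k_p=Y(1-Y)\chi\frac{m_1m_2}{\bar m^2}.
\end{equation}
Here ${\cal D}$ is the mutual diffusivity and ${\cal D}_T$ the thermal diffusivity. In general they differ; for equivalent species ${\cal D}_T/{\cal D}=(d+2)/(2\bar d)$.

\medskip
\noindent{\bf Theorem 4.} {\em Fix the diameters, the masses $m_1\neq m_2$, and a composition $Y_*\in(0,1)$ at which ${\cal D}\neq{\cal D}_T$. If all the $\alpha_{rs}$ are close enough to $1$, there is an entropy defined in a neighborhood of the set $Y=Y_*$ for which (O) and (P) hold at $Y=Y_*$, for every density and temperature.}
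\medskip

{\em Proof.} Given three numbers $h=(h_1,h_2,h_3)$, take
\[
S=S_0(Y)+g(Y)\int_0^ze^{h_3y}dy,
\]
with $g=1$, $g'=h_2$, $g''=h_1h_3$, and $S_0''=h_1$ at $Y_*$. At this composition $(S_{YY},S_{Yz},S_{zz})=\varphi h$ for all $z$, so that
\[
{\bf X}_1=\varphi(h_1\nabla Y+h_2\nabla z),\qquad
{\bf X}_2=\frac{\varphi}{\theta}(h_2\nabla Y+h_3\nabla z-\nabla\ln\theta).
\]
Consider the bilinear form $j\otimes X_1+q\otimes X_2$ on the three-dimensional space of gradients along a fixed axis. After division by $\varphi\theta^{1/2}$, its symmetry amounts to three linear equations for $h$. Their coefficients are independent of $\rho$ and $\theta$ and continuous in the $\alpha_{rs}$. In the elastic case the equilibrium entropy provides a solution.

We show that this solution is unique. A solution of the homogeneous equations gives forces that vanish along the zero-flux direction, by symmetry. Hence $h=\tau(1,-A,A^2)$ for some $\tau$, and the form is proportional to $\tau(j-Aq/\theta)\otimes(dY-A\,dz)$. From Eq.\ (\ref{5.5}) and $dz=c_p\,d\ln T-d\ln p+c_p\chi\,dY$ one finds $A=k_p/(1+c_p\chi k_p)$ and
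\begin{align*}
dY-A\,dz&\propto dY+k_p\,d\ln p-c_pk_p\,d\ln T,\\
j-Aq/\theta&\propto{\cal D}(dY+k_p\,d\ln p)-c_pk_p{\cal D}_T\,d\ln T .
\end{align*}
These two linear forms are independent, because $k_p\neq0$ and ${\cal D}\neq{\cal D}_T$. Symmetry therefore forces $\tau=0$.

The linear system thus remains solvable for weak dissipation, with $h$ close to its equilibrium value. By Eq.\ (\ref{4.2}) the Hessian remains negative definite. Symmetry gives $({\bf X}_1,{\bf X}_2)={\sf M}({\bf j},{\bf q})$ with ${\sf M}$ symmetric, and ${\sf M}$ remains positive definite by continuity. Hence (O) and (P) hold with ${\sf L}={\sf M}^{-1}$. $\square$

\section{Concluding remarks}
\label{sec6}

We have asked whether the failure of Onsager's relations in a granular mixture is due to the fluxes or to the entropy used to define the forces. For a single gas with $b<1$, and generically for a weakly inelastic mixture at one composition, a change of entropy removes it. When the composition is allowed to vary, it cannot be removed. For the Maxwell mixtures of Theorem 3 the only exception is that of mechanically equivalent particles. In all other cases, each global entropy is destroyed by mass and heat transport at some state, for suitable gradients that can be arbitrarily small. In particular, the usual entropy symmetrization of the Navier-Stokes equations \cite{KS88} is not available on the whole state space.

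Theorems 1 and 2 apply to any dilute model that satisfies their hypotheses. For IHS in the leading Sonine approximation \cite{GD02,GMD06}, with Maxwellian cooling rates, the mass flux has the form (\ref{3.4}) with a different $\nu$, and Eq.\ (\ref{2.7}) is unchanged. For a common coefficient of restitution, the proof of Theorem 3 ends at the concavity argument following Eq.\ (\ref{5.2}). The necessity of mechanical equivalence therefore carries over whenever those approximate coefficients satisfy (H1), (H2), and $b_0>0$. We have not verified these hypotheses for the exact IHS coefficients.

Some cases remain open. Theorem 3 does not cover $\alpha_{11}=\alpha_{22}=1>\alpha_{12}$, for which we have excluded only the equilibrium entropy. Theorem 2 does not decide whether local entropies exist when Eq.\ (\ref{4.12}) holds at both end points, or when $A\equiv0$. Dense and driven mixtures lack the scaling (\ref{3.2})--(\ref{3.3}) and need a separate analysis. Finally, our results concern the Navier-Stokes equations given by the Chapman-Enskog method, and make no claim about Lyapunov functionals for the Boltzmann equation itself.

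\appendix
\section{Heat flux for equal velocity variances}
\label{appA}

Suppose that $\alpha_{11}=\alpha_{22}<1$ and that $\theta_1=\theta_2=\theta$ at all compositions. By Eq.\ (\ref{5.1}), the quantity $Z_s=(2/d)\omega_{rs}\beta_{rs}\epsilon_{rs}$ does not depend on $r$. It is proportional to $\rho_s\theta^{1/2}$. Using also $\rho_1\omega_{12}\beta_{12}=\rho_2\omega_{21}\beta_{21}$, we have
\begin{equation}
\label{a1}
\omega_{rs}=\frac{dZ_s}{2\beta_{rs}\epsilon_{rs}},\qquad \zeta=Z_1+Z_2,\qquad
\frac{Z_1}{Z_2}=\frac{\rho_1\epsilon_{21}}{\rho_2\epsilon_{12}} .
\end{equation}

Define the cumulants $\kappa_r$ of the HCS by $\langle V^4\rangle_r=d(d+2)\theta^2(1+\kappa_r)$. The condition $\sum_s\omega_{rs}\Delta_{rs}[V^4]=-2\zeta\langle V^4\rangle_r$ and Eq.\ (\ref{2.5}) give
\begin{equation}
\label{a2}
\sum_sZ_s\frac{\beta_{rs}}{\epsilon_{rs}}\left[12\epsilon_{rs}^2-2(\bar d-3\epsilon_{rs}^2)\kappa_r+3\beta_{rs}^2(\kappa_s-\kappa_r)\right]=0 .
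\end{equation}

To first order in the gradients, the odd moments obey
\begin{align*}
\partial_t^{(0)}(\rho_r{\bf U}_r)-\rho_r\sum_s\omega_{rs}\Delta_{rs}[{\bf V}]&=-\nabla(\rho_r\theta)+\frac{\rho_r}{\rho}\nabla p,\\
\partial_t^{(0)}(\rho_r{\bf Q}_r)-\rho_r\sum_s\omega_{rs}\Delta_{rs}[V^2{\bf V}]&=-(d+2)\left\{\nabla[\rho_r\theta^2(1+\kappa_r)]-\frac{\rho_r\theta}{\rho}\nabla p\right\}.
\end{align*}
Introduce ${\bf N}_r=\rho_r[{\bf Q}_r-(d+2)\theta{\bf U}_r]$, so that $2{\bf q}={\bf N}_1+{\bf N}_2$. We subtract $(d+2)\theta$ times the first equation from the second, and use $\partial_t^{(0)}\theta=-\zeta\theta$ together with Eqs.\ (\ref{2.3}), (\ref{2.4}), and (\ref{a1}). The result is
\begin{align}
\partial_t^{(0)}{\bf N}_r&+\sum_sZ_s\left[\left(R_{rs}+\frac32\right){\bf N}_r+e_{rs}\left({\bf N}_r-\frac{\rho_r}{\rho_s}{\bf N}_s\right)-3\beta_{rs}\rho_r\theta({\bf U}_r-{\bf U}_s)\right]\nonumber\\
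&=-(d+2)\left[\rho_r\theta\nabla\theta+\nabla(\rho_r\theta^2\kappa_r)\right],
\label{a3}
\end{align}
where
\begin{equation}
\label{a4}
R_{rs}=\frac{\bar d\beta_{rs}}{(d+2)\epsilon_{rs}},\qquad e_{rs}=\frac{3\beta_{rs}^2}{2(d+2)\epsilon_{rs}} .
\end{equation}

For a pure gas only the term $r=s$ is present, and Eq.\ (\ref{a2}) gives the value of $\kappa$ in Eq.\ (\ref{3.5}). Write
\[
2{\bf q}=-\frac{\rho\theta^2}{\zeta}\left(\lambda_\rho\nabla\ln\rho+\lambda_\theta\nabla\ln\theta\right),\qquad R=R_{rr}=\frac1t .
\]
The prefactor scales as $\theta^{3/2}$, and $\partial_t^{(0)}\nabla\ln\theta=-\nabla\zeta=-\zeta(\nabla\ln\rho+\frac12\nabla\ln\theta)$. Equation (\ref{a3}) then yields the known coefficients \cite{S03}
\begin{equation}
\label{a5}
\lambda_\theta=\frac{(d+2)(1+2\kappa)}{R-\frac12},\qquad
\lambda_\rho=\frac{\lambda_\theta+(d+2)\kappa}{R}.
\end{equation}
Their ratio $b=\lambda_\rho/\lambda_\theta$ is Eq.\ (\ref{3.5}). The elastic case follows by letting $\epsilon\to0$.

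\section{Sign of the Dufour coefficient}
\label{appB}

In this Appendix we prove that $K_1(0)>0$ under the assumptions of Appendix \ref{appA}, Eq.\ (\ref{5.3}), and $t<1$. We write $\beta_\pm=1-\epsilon_\pm$ and $H=\bar d-3\epsilon^2$. The inequality $t<1$ means $\epsilon<\bar d/(2\bar d+3)$. Since $18\bar d\leq(\bar d+6)(2\bar d+3)$ and $24\bar d\leq(2\bar d+3)^2$, it implies
\begin{equation}
\label{b1}
\epsilon<\frac12,\qquad 18\epsilon\leq\bar d+6,\qquad \kappa\leq\frac27,\qquad
\left(\frac{\bar d}{H}\right)^2=\left(1+\frac\kappa2\right)^2\leq1+2\kappa .
\end{equation}

We evaluate the fluxes at $Y=0$ with $\nabla\rho=\nabla\theta=0$, per unit $\nabla Y$, in units such that $\rho=\theta=\zeta=1$. By Eq.\ (\ref{a1}), $Z_1=Y\epsilon_+/\epsilon_-$ and $Z_2=1-Y$. Hence $\nabla\zeta=\delta/\epsilon_-$ and $\nu=1/(2\epsilon_-)$, and Eq.\ (\ref{3.4}) gives $j=-2\epsilon_-/\beta_-$. Also,
\[
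\partial_t^{(0)}N_1=-\tfrac32N_1,\qquad \partial_t^{(0)}N_2=-\tfrac32N_2+\lambda_\theta\frac{\delta}{\epsilon_-},
\]
because at $Y=0$ only ${\bf N}_2$ has a term in $\nabla\ln\theta$. The two equations (\ref{a3}) become
\begin{align}
(R_{12}+e_{12})N_1&=-6\epsilon_--(d+2)\kappa_1,\label{b2}\\
RN_2&=-\lambda_\theta\frac{\delta}{\epsilon_-}+\frac{\epsilon_+}{\epsilon_-}e_{21}N_1+\frac{6\epsilon_+\beta_+}{\beta_-}+(d+2)(\kappa-\kappa_2').\label{b3}
\end{align}
The quantity $E\equiv R(N_1+N_2)=-2RK_1(0)$ is therefore
\begin{equation}
\label{b4}
E=-\lambda_\theta\frac{\delta}{\epsilon_-}+\frac{6\delta(1-\epsilon_--\epsilon_+)}{\beta_-}+\left[6\epsilon_-+(d+2)\kappa_1\right](1-W)+(d+2)(\kappa-\kappa_1-\kappa_2'),
\end{equation}
where $W=(R+e_{21}\epsilon_+/\epsilon_-)/(R_{12}+e_{12})$. We bound its terms in turn.

First, Eq.\ (\ref{a4}) gives
\[
1-W=\frac{2\bar d(\epsilon-\epsilon_-)/\epsilon+3\delta(\beta_-+\beta_+)}{\beta_-(2\bar d+3\beta_-)} .
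\]
By Eq.\ (\ref{5.3}), and then by $18\epsilon\leq\bar d+6$ and $\beta\leq\beta_-\leq1$,
\begin{equation}
\label{b5}
0\leq1-W\leq\frac{\delta}{\epsilon\beta_-}\,\frac{\bar d+6\epsilon\beta_-}{2\bar d+3\beta_-}\leq\frac{2\delta}{3\epsilon\beta}.
\end{equation}
Since $\epsilon_-+\epsilon_+\geq2\epsilon$, it follows that
\begin{equation}
\label{b6}
\frac{6\delta(1-\epsilon_--\epsilon_+)}{\beta_-}+6\epsilon_-(1-W)\leq\frac{(10-12\epsilon)\delta}{\beta}\leq10\delta .
\end{equation}

Next we use the identity $12x^2-2(\bar d-3x^2)\kappa=12\bar d(x^2-\epsilon^2)/H$. At $Y=0$ we have $\kappa_2=\kappa$, and Eq.\ (\ref{a2}) for $r=1$ gives
\begin{equation}
\label{b7}
0\leq\kappa-\kappa_1=\frac{12\bar d\,(\epsilon^2-\epsilon_-^2)}{H\left[2(\bar d-3\epsilon_-^2)+3\beta_-^2\right]}\leq\frac{12\bar d\,\epsilon\delta}{H(2H+3\beta^2)} .
\end{equation}
Equation (\ref{a2}) for $r=2$, to first order in $Y$, gives
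\[
2H\frac{\beta}{\epsilon}\kappa_2'=\frac{\beta_+}{\epsilon_-}\left[\frac{12\bar d}{H}(\epsilon_+^2-\epsilon^2)-3\beta_+^2(\kappa-\kappa_1)\right].
\]
As $\epsilon_+>\epsilon$ and $0<\beta_+<\beta$, this implies
\[
-\kappa_2'\leq\frac{\epsilon}{\epsilon_-}\,\frac{3\beta^2}{2H}\,(\kappa-\kappa_1).
\]
We combine this with Eq.\ (\ref{b7}), $\epsilon/\epsilon_-\geq1$, and $(d+2)\epsilon=\bar d\beta t$ to obtain
\begin{equation}
\label{b8}
(d+2)(\kappa-\kappa_1-\kappa_2')\leq\frac{\epsilon}{\epsilon_-}\,\frac{6(d+2)\bar d\,\epsilon\delta}{H^2}\leq\frac{\epsilon}{\epsilon_-}\,6t\delta(1+2\kappa).
\end{equation}
Similarly, $\kappa_1\leq\kappa=6\epsilon^2/H$ and Eq.\ (\ref{b5}) give
\begin{equation}
\label{b9}
(d+2)\kappa_1(1-W)\leq4t\delta\,\frac{\bar d}{H}\leq4t\delta(1+2\kappa).
\end{equation}

Finally, since $(d+2)^2=(\bar d+3)^2\geq12\bar d$, Eq.\ (\ref{a5}) gives
\begin{equation}
\label{b10}
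\frac{\lambda_\theta}{\epsilon}=\frac{(d+2)^2(1+2\kappa)}{\bar d\beta(1-t/2)}\geq\frac{12(1+2\kappa)}{1-t/2}.
\end{equation}
Substitution of Eqs.\ (\ref{b6}) and (\ref{b8})--(\ref{b10}) into Eq.\ (\ref{b4}) yields
\begin{equation}
\label{b11}
E\leq\frac{\epsilon\delta}{\epsilon_-}(1+2\kappa)\left[10(1+t)-\frac{12}{1-t/2}\right].
\end{equation}
The bracket is negative because $(1+t)(1-t/2)\leq9/8<6/5$. Hence $E<0$ and $K_1(0)>0$.

\end{document}
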